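\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[equation]{Construction}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Maps}{Maps}
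\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\RingMod}{\mathrm{RingMod}}
\newcommand{\Surj}{\mathrm{Surj}}

\title{Excess intersection via the adic filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of A.~A.~Khan's excess intersection formula in the
algebraic K-theory of derived Artin stacks. The formula follows by additivity
from a filtration that already exists at the level of perfect complexes.
\end{abstract}

\maketitle
\tableofcontents
\parskip 0.2cm

\section*{Introduction}

Let $f$ and $f'$ be quasi-smooth closed immersions of derived Artin stacks,
sitting in a commutative square
\[
  \begin{tikzcd}
    \sX' \ar{r}{f'}\ar[swap]{d}{p} & \sY' \ar{d}{q} \\
    \sX \ar[swap]{r}{f} & \sY.
  \end{tikzcd}
\]
Their conormal sheaves $\sN_{\sX/\sY} = \sL_{\sX/\sY}[-1]$ and
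$\sN_{\sX'/\sY'}$ are finite locally free. In the terminology of \cite{Khan},
this is an \emph{excess intersection square} when:
\begin{enumerate}[label=(\roman*)]
  \item\label{item:cart}
  the morphism $j : \sX' \to \sX \times_\sY \sY'$ to the derived fibre product
  is an isomorphism on classical truncations;
  \item\label{item:surj}
  the map $p^*\sN_{\sX/\sY} \to \sN_{\sX'/\sY'}$ is surjective on $\pi_0$.
\end{enumerate}
The \emph{excess sheaf} $\Delta$ is the fibre of the map in \ref{item:surj}.
It is finite locally free, and its Euler class is the point
\[
  e(\Delta) = [\Sym^*(\Delta[1])]
  = \Big[\bigoplus_{n \ge 0} \Lambda^n(\Delta)[n]\Big]
\]
of the K-theory space $\K(\sX') = \K(\Perf(\sX'))$. Our purpose is to give a
simpler proof of the main theorem of \cite{Khan}:

\begin{thm}[Khan]\label{thm:excess}
  Every excess intersection square determines a canonical homotopy
  \[
    q^*f_*(-) \simeq f'_*(p^*(-) \cup e(\Delta))
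  \]
  between maps $\K(\sX) \to \K(\sY')$.
\end{thm}

No finiteness hypothesis is made on the stacks. In particular they need not be
quasi-compact, and the rank of $\Delta$ may be unbounded. We deduce the theorem
from a statement that does not mention K-theory:

\begin{thm}\label{thm:filt}
  Every excess intersection square determines a canonical tower
  \[
    \cdots \to T^2 \to T^1 \to T^0 \simeq q^*f_*
  \]
  of exact functors $\Perf(\sX) \to \Perf(\sY')$, together with cofibre
  sequences
  \begin{equation}\label{eq:graded}
    T^{n+1} \to T^n \to f'_*\big(p^*(-) \otimes \Lambda^n(\Delta)[n]\big),
    \qquad n \ge 0.
  \end{equation}
  The tower is locally finite: if $U$ is an affine derived scheme over $\sY'$
  and $\Delta$ has rank $\le d$ on $\sX' \times_{\sY'} U$, then
  $T^n(\sE)|_U = 0$ for all $n > d$ and all $\sE \in \Perf(\sX)$.
\end{thm}

For instance, taking $q = f$ and $p = f' = \mathrm{id}_\sX$ gives:

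\begin{cor}[Self-intersections]
  If $f : \sX \to \sY$ is a quasi-smooth closed immersion of virtual
  codimension $d$, then the endofunctor $f^*f_*$ of $\Perf(\sX)$ has a
  canonical finite filtration with graded pieces
  $(-) \otimes \Lambda^n(\sN_{\sX/\sY})[n]$, for $0 \le n \le d$.
\end{cor}

For classical quasi-compact quasi-separated schemes, Theorem~\ref{thm:excess}
is due to R.~Thomason \cite[Thm.~3.1]{Thomason}, who identified the relevant
Tor sheaves with exterior powers of $\Delta$ and filtered $q^*f_*$ by
truncations; see also \cite[Thm.~2.1]{VezzosiVistoli}. Truncations are not
suitable on a derived stack, where even the structure sheaf can have infinitely
many nonzero homotopy sheaves. As far as we know, the only earlier proof in the
general case is that of \cite{Khan}, which deforms $f$ and $f'$ to the zero
sections of their projectively completed normal bundles. It rests on the
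derived blow-ups of \cite{KhanRydh}, on a decomposition of the special fibre
into virtual Cartier divisors, on the projective bundle formula for derived
stacks, and on the multiplicativity of Euler classes. None of these is used
here.

Instead, we filter the structure sheaf of $\sX \times_\sY \sY'$ by the derived
powers of the ideal of $\sX'$. The conormal complex of $j$ is $\Delta[1]$, so
the graded pieces are the summands of the complex defining $e(\Delta)$. What
has to be shown is that the filtration terminates. Its terms become perfect
after direct image to $\sY'$, so by Nakayama's lemma this can be tested over a
field, where it amounts to splitting a surjection of vector spaces.

The derived adic filtration goes back to Quillen \cite{Quillen}. For classical
schemes, Kato and Saito \cite[\S 1.6]{KatoSaito} applied it to a simplicial
algebra representing the derived intersection, and obtained a spectral sequence
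relating Tor sheaves to exterior powers of an excess complex. That construction
and Thomason's argument are the closest precedents for ours. We use the
definition by sifted colimits due to Bhatt \cite[proof of Cor.~4.14]{Bhatt} and
Mao \cite{Mao}. On derived stacks the filtration is also constructed, through
Rees algebras, in \cite[\S 3]{HKR}, and Zhao \cite{Zhao} has used it in that
form to prove identities in $\mathrm{G}_0$. Thus Section~\ref{sec:adic}
contains nothing new; we include its proofs in order to keep the whole argument
in view. Our contribution is the deduction in Sections~\ref{sec:fibres}
and~\ref{sec:proof}.

The homotopy we construct depends on no choices; we do not compare it with the
one in \cite{Khan}. Since K-theory enters only through the additivity theorem,
it may be replaced by any additive invariant, as in \emph{loc.~cit.}

\section{The adic filtration}
\label{sec:adic}

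By a \emph{ring} we mean an object of the $\infty$-category of simplicial
commutative rings. Tensor products, fibre products, symmetric powers and
functors on quasi-coherent sheaves are all derived. For a derived stack $\sW$,
the $\infty$-category $\Qcoh(\sW)$ is the limit of the $\Mod_A$ over all
morphisms $\Spec(A) \to \sW$. Direct image along an affine morphism is locally
restriction of scalars, so it commutes with colimits and satisfies the base
change and projection formulas. A quasi-smooth closed immersion is,
smooth-locally on its target, the derived zero locus of finitely many functions
\cite[\S 2.3]{KhanRydh}. Direct image along it preserves perfect complexes,
because the direct image of $\sO$ is locally a Koszul complex.

We will use the following \emph{extension principle}. Let $\sC$ be a cocomplete
$\infty$-category and $S$ a set of objects such that the functors $\Maps(s,-)$,
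for $s \in S$, preserve sifted colimits and jointly detect isomorphisms. Let
$\sC_0$ be the full subcategory of finite coproducts of objects of $S$. Then,
for any $\sD$ with sifted colimits, restriction is an equivalence from the
$\infty$-category of functors $\sC \to \sD$ preserving sifted colimits to that
of all functors $\sC_0 \to \sD$. This is
\cite[Props.~5.5.8.15 and 5.5.8.22]{HTT}: the functor
$\mathcal{P}_\Sigma(\sC_0) \to \sC$ is fully faithful, and its right adjoint is
conservative by hypothesis.

Let $\RingMod$ be the $\infty$-category of pairs $(B,M)$, with $B$ a ring and
$M$ a connective $B$-module. Its sifted colimits are computed on the underlying
spectra of $B$ and $M$. The extension principle applies to it, with $\sC_0$
consisting of the finite free modules over the rings $\bZ[x_1,\dots,x_a]$
\cite[Prop.~25.2.1.2]{SAG}. The functor $(B,M) \mapsto (B,\Sym^n_B(M))$ is the
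resulting extension of the ordinary symmetric power. It commutes with base
change, the sum $\Sym^*_B(M) = \bigoplus_n \Sym^n_B(M)$ underlies the free
$B$-algebra on $M$, and
\begin{equation}\label{eq:decalage}
  \Sym^n_B(M[1]) \simeq \Lambda^n_B(M)[n];
\end{equation}
see \cite[25.2.2.1, 25.2.3.1, 25.2.2.6, 25.2.4.2]{SAG}.

Let $\Surj$ be the $\infty$-category of ring maps $A \to B$ that are surjective
on $\pi_0$. For such a map, $\sN_{B/A} = \sL_{B/A}[-1]$ is connective. Call an
object of $\Surj$ \emph{standard} if it is isomorphic to $P \to P/J$, where
\[
  P = \bZ[x_1,\dots,x_a,y_1,\dots,y_b], \qquad J = (y_1,\dots,y_b).
\]

\begin{lem}\label{lem:standard}
  The extension principle applies to $\Surj$, with $\sC_0$ the full subcategory
  of standard objects.
\end{lem}

\begin{proof}
  Inside the $\infty$-category of all ring maps, $\Surj$ is closed under
  colimits. The standard objects are the finite coproducts of
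  $\bZ[x] \to \bZ[x]$ and $\bZ[y] \to \bZ$. These two objects corepresent the
  functors sending $A \to B$ to the underlying spaces of $A$ and of
  $I = \Fib(A \to B)$. As spectra, $A$ and $I$ commute with sifted colimits and
  jointly detect isomorphisms. Both are connective, by the surjectivity
  assumption, and on connective spectra the underlying space functor is
  conservative and preserves sifted colimits \cite[Prop.~1.4.3.9]{HA}.
\end{proof}

\begin{constr}
  To a standard object $P \to P/J$ assign the tower of ordinary ideals
  $\cdots \subset J^2 \subset J \subset P$, regarded as a tower $(P,J^n)_n$ in
  $\RingMod$. Extend this functor to $\Surj$ by Lemma~\ref{lem:standard}. Since
  $(A \to B) \mapsto (A,A)$ preserves sifted colimits, the value of the
  extension on $A \to B$ is a tower of $A$-modules
  \[
    \cdots \to F^2(A \to B) \to F^1(A \to B) \to F^0(A \to B) = A.
  \]
  This is the \emph{adic filtration}.
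\end{constr}

\begin{lem}\label{lem:adic}
  The adic filtration has the following properties, for all $n \ge 0$.
  \begin{enumerate}[label={\upshape(\alph*)}]
    \item\label{item:gr}
    There is a cofibre sequence of $A$-modules, natural in $A \to B$,
    \[
      F^{n+1}(A \to B) \to F^n(A \to B) \to \Sym^n_B(\sN_{B/A}).
    \]
    \item\label{item:bc}
    For any ring map $A \to A'$, the natural map
    \[
      A' \otimes_A F^n(A \to B) \to F^n(A' \to A' \otimes_A B)
    \]
    is invertible.
    \item\label{item:free}
    For any $(B,M) \in \RingMod$, the augmentation $\Sym^*_B(M) \to B$
    satisfies
    \[
      F^n(\Sym^*_B(M) \to B) \simeq \bigoplus_{m \ge n} \Sym^m_B(M)
    \]
    as $B$-modules.
  \end{enumerate}
\end{lem}

\begin{proof}
  \ref{item:gr}
  By the universal property of the cotangent complex \cite[\S 25.3]{SAG}, the
  functor $(A \to B) \mapsto (B,\sL_{B/A})$, defined on all ring maps, is left
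  adjoint to the trivial square-zero extension functor
  $(B,M) \mapsto (B \to B \oplus M)$. It therefore preserves colimits. Hence
  the two functors $\Surj \to \RingMod$ sending $A \to B$ to
  \[
    \big(A, \Cofib(F^{n+1} \to F^n)\big)
    \quad\text{and}\quad
    \big(A, \Sym^n_B(\sN_{B/A})\big)
  \]
  both preserve sifted colimits. By Lemma~\ref{lem:standard} it is enough to
  identify their restrictions to standard objects. There $\sN_{B/A}$ is the
  free module $J/J^2$, both functors take values in ordinary modules, and
  multiplication gives a natural isomorphism
  $\Sym^n_{P/J}(J/J^2) \simeq J^n/J^{n+1}$.

  \ref{item:bc}
  The case $n=0$ is clear. The others follow by induction from \ref{item:gr},
  since cotangent complexes and symmetric powers commute with base change.

  \ref{item:free}
  As functors of $(B,M)$, both sides preserve sifted colimits. We may thus
  restrict to finite free modules $M$ over $B = \bZ[x_1,\dots,x_a]$. Then the
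  augmentation is standard, and the right-hand side is the $n$th power of its
  kernel.
\end{proof}

Now let $j : \sZ \to \sW$ be a closed immersion of derived Artin stacks. Its
base change along any $\Spec(A) \to \sW$ corresponds to an object $A \to B$ of
$\Surj$, functorially in $\Spec(A) \to \sW$. By
Lemma~\ref{lem:adic}\ref{item:bc}, the modules $F^n(A \to B)$ form a
quasi-coherent sheaf $\sF^n$ on $\sW$. We have $\sF^0 = \sO_\sW$, and
Lemma~\ref{lem:adic}\ref{item:gr} gives cofibre sequences
\begin{equation}\label{eq:global}
  \sF^{n+1} \to \sF^n \to j_*\Sym^n(\sN_{\sZ/\sW})
\end{equation}
in $\Qcoh(\sW)$, where $\sN_{\sZ/\sW} = \sL_{\sZ/\sW}[-1]$.

\section{Geometric fibres}
\label{sec:fibres}

From now on we fix an excess intersection square. Put
$\sW = \sX \times_\sY \sY'$ and name the morphisms as follows:
\[
  \begin{tikzcd}
    \sX' \ar{r}{j}\ar[swap]{rd}{p}
      & \sW \ar{r}{g}\ar{d}{h} & \sY' \ar{d}{q} \\
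      & \sX \ar[swap]{r}{f} & \sY.
  \end{tikzcd}
\]
Thus $f' = g \circ j$, the morphism $g$ is a quasi-smooth closed immersion, and
$j$ is a closed immersion by condition~\ref{item:cart}. Since
$j^*\sN_{\sW/\sY'} \simeq p^*\sN_{\sX/\sY}$, the transitivity sequence of
cotangent complexes for $\sX' \to \sW \to \sY'$ reads, after a shift,
\[
  p^*\sN_{\sX/\sY} \to \sN_{\sX'/\sY'} \to \sN_{\sX'/\sW}.
\]
The first map is that of condition~\ref{item:surj}, so that
\begin{equation}\label{eq:conormal}
  \sN_{\sX'/\sW} \simeq \Delta[1].
\end{equation}
Let $\sF^n \in \Qcoh(\sW)$ be the terms of the adic filtration of $j$.

\begin{lem}\label{lem:fibre}
  Let $y : \Spec(k) \to \sY'$ be a morphism, with $k$ an algebraically closed
  field, and let $\sX'_y$ and $\sW_y$ be the derived fibres over $y$. If
  $\Delta$ has rank $\le d$ on $\sX'_y$, then $\sF^n|_{\sW_y} = 0$ for all
  $n > d$.
\end{lem}

\begin{proof}
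  We may assume that $\sW_y$ is nonempty, and then so is $\sX'_y$ by
  condition~\ref{item:cart}. Since $y$ lifts to any smooth cover of $\sY'$,
  each of the two fibres is the derived zero locus of finitely many elements of
  $k$. As the fibres are nonempty, these elements are all zero. For a vector
  space $V$ we have $k \otimes_{\Sym^*_k(V)} k \simeq \Sym^*_k(V[1])$, because
  $\Sym^*_k$ preserves pushouts. Hence $\sW_y = \Spec(A)$ and
  $\sX'_y = \Spec(B)$, where
  \[
    A = \Sym^*_k(V[1]), \qquad B = \Sym^*_k(V'[1])
  \]
  for some finite-dimensional vector spaces $V$ and $V'$.

  Since $A$ is free, the $k$-algebra map $A \to B$ induced by $j$ is determined
  up to homotopy by a linear map $u : V \to \pi_1(B)$. By \eqref{eq:decalage}
  we have $\pi_1(B) = V'$, so $A \to B$ is homotopic to $\Sym^*_k(u[1])$. The
  cotangent complex of a free algebra $\Sym^*_k(M)$ over $k$ is
  $\Sym^*_k(M) \otimes_k M$, naturally in $M$. The map in
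  condition~\ref{item:surj} therefore restricts on $\sX'_y$ to
  $B \otimes_k u$. As $\pi_0(B) = k$, it follows that $u$ is surjective and
  that its kernel $D$ has dimension $\le d$.

  A splitting $V \simeq V' \oplus D$ of $u$ now identifies $A \to B$ with the
  augmentation $\Sym^*_B(B \otimes_k D[1]) \to B$. By
  Lemma~\ref{lem:adic}\ref{item:free} and \eqref{eq:decalage},
  \[
    F^n(A \to B) \simeq \bigoplus_{m \ge n} B \otimes_k \Lambda^m_k(D)[m],
  \]
  which vanishes for $n > d$.
\end{proof}

\section{Proof}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:filt}]
  With the notation of Section~\ref{sec:fibres}, define exact functors
  \[
    T^n : \Perf(\sX) \to \Qcoh(\sY'),
    \qquad T^n(\sE) = g_*(h^*\sE \otimes \sF^n).
  \]
  Base change gives $T^0 = g_*h^* \simeq q^*f_*$. By \eqref{eq:global},
  \eqref{eq:conormal} and \eqref{eq:decalage}, the cofibre of
  $\sF^{n+1} \to \sF^n$ is $j_*\Lambda^n(\Delta)[n]$. The projection formula
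  for $j$ gives
  \[
    g_*\big(h^*(-) \otimes j_*\Lambda^n(\Delta)[n]\big)
    \simeq f'_*\big(p^*(-) \otimes \Lambda^n(\Delta)[n]\big),
  \]
  whence the cofibre sequences \eqref{eq:graded}. Since $f_*$ and $f'_*$
  preserve perfect complexes, these sequences show by induction on $n$ that
  every $T^n$ takes values in $\Perf(\sY')$.

  Let $U = \Spec(R)$ and $d$ be as in the statement, let $n > d$, and consider
  the perfect $R$-module $M = T^n(\sE)|_U$. For a geometric point
  $y : \Spec(k) \to U$, base change along $g$ identifies $M \otimes_R k$ with
  the global sections of $(h^*\sE \otimes \sF^n)|_{\sW_y}$. This is zero by
  Lemma~\ref{lem:fibre}. If $M$ were nonzero, it would have a lowest nonzero
  homotopy group $\pi_i(M)$, finitely generated over $\pi_0(R)$. The ordinary
  fibre of this module at $y$ is $\pi_i(M \otimes_R k) = 0$ for every $y$,
  which contradicts Nakayama's lemma. Hence $M = 0$.
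\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
  For any affine $U$ over $\sY'$, the derived scheme $\sX' \times_{\sY'} U$ is
  affine, so the rank of $\Delta$ is bounded on it. By Theorem~\ref{thm:filt},
  the direct sum $T = \bigoplus_{n \ge 1} T^n$ has only finitely many nonzero
  terms over $U$. It is therefore an exact functor
  $\Perf(\sX) \to \Perf(\sY')$. The direct sum of the sequences
  \eqref{eq:graded} over all $n \ge 0$ is a cofibre sequence of such functors,
  \[
    T \to q^*f_* \oplus T \to f'_*\big(p^*(-) \otimes \Sym^*(\Delta[1])\big).
  \]
  The additivity theorem (\cite[Thm.~1.4.2, Prop.~1.3.2]{Waldhausen}, and
  \cite[\S 7]{BGT} in this setting) attaches to a cofibre sequence
  $G' \to G \to G''$ of exact functors between small stable $\infty$-categories
  a canonical homotopy $\K(G) \simeq \K(G') + \K(G'')$. Cup product with
  $e(\Delta)$ is the map induced by tensoring with $\Sym^*(\Delta[1])$, so we
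  obtain
  \[
    q^*f_*(-) + \K(T) \simeq f'_*(p^*(-) \cup e(\Delta)) + \K(T)
  \]
  in $\Maps(\K(\sX),\K(\sY'))$. This is a grouplike $\mathrm{E}_\infty$-space,
  so translation by $\K(T)$ is an equivalence. Cancelling $\K(T)$ gives the
  required homotopy.
\end{proof}

\end{document}
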